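\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{alg}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Optimal order for the augmented Lagrangian method\\ without a discrete inf-sup condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conforming finite elements for Stokes flow and nearly incompressible elasticity may lock when the discrete inf-sup condition fails. Penalty methods and their extrapolations work with arbitrary spaces, but the known error bounds stay below the optimal order. This work removes the loss. The augmented Lagrangian method, run for $O(\log(1/h))$ steps with step sizes equally spaced on a fixed circle in the complex plane, has optimal order under the standard regularity and approximation estimates alone. Its output is the mean of unmodified finite element solutions with complex Lam\'e parameters.

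For positive step sizes and Morozov's discrepancy principle, we prove the optimal order up to a factor $\sqrt{\log(1/h)}$ for the velocity and $\log(1/h)$ for the pressure. No real step sizes with coercive subproblems avoid these factors. The results apply to Lagrange elements of every degree, in two and three dimensions, uniformly in the incompressible limit.
\end{abstract}

\section{Introduction}\label{intro}

Incompressible flow and nearly incompressible elasticity both lead to the saddle point problem
\begin{equation}\label{problem}
 a(u,v)+(p,Bv)=a(f,v)\quad\text{for all }v\in V,\qquad Bu=\eps p,
\end{equation}
where $V$ and $Q$ are Hilbert spaces, $a$ is the inner product of $V$, the operator $B:V\to Q$ is bounded and $0\le\eps\le1$. In the model case $V=H_0^1(\Omega)^d$, $a(u,v)=\int\nabla u:\nabla v$ and $B=-\dv$. Then $\eps=0$ gives the Stokes system, and $\eps=1/(\lambda+1)$ gives the Lam\'e system with shear modulus one.

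The simplest discretization replaces $V$ by a subspace $V_h$ and keeps the forms. It may lose all accuracy as $\eps\to0$, an effect known as \emph{locking} \cite{BS92}. A discrete inf-sup condition prevents this. For Lagrange elements of degree $k$ and the pressure space $\dv V_h$, that condition holds in the plane for $k\ge4$ under a restriction on the mesh \cite{SV85,GS19}. It fails on common meshes for small $k$, and in three dimensions it is delicate even on uniform meshes \cite{FMS24}. The usual remedies are stable mixed pairs, reduced integration, stabilization and nonconforming elements \cite{BBF13}. They attain the optimal order by changing the spaces or the forms.

This leaves the question: ``Can the optimal order be extracted from the unmodified forms on an \emph{arbitrary} space $V_h$?'' The natural tool is the \emph{augmented Lagrangian method} (ALM) \cite{FG83}, called the iterated penalty method in the finite element literature \cite[Ch.~13]{BrS08}. Let $\Pi$ be the orthogonal projection onto a closed subspace $Q_h\subset Q$. The choice $Q_h=Q$ is allowed and corresponds to the pure displacement method.

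\begin{alg}[the ALM]\label{alm}
Let $p_0=0$ and choose step sizes $\tau_1,\tau_2,\ldots$. For $n=1,2,\ldots$ find $(u_n,p_n)\in V_h\times Q_h$ such that
\begin{subequations}
\begin{align}
 a(u_n,v)+(p_n,Bv)&=a(f,v)\quad\text{for all }v\in V_h,\label{alm1}\\
 p_n&=p_{n-1}+\tau_ny_n,\qquad y_n:=\Pi Bu_n-\eps p_n.\label{alm2}
\end{align}
\end{subequations}
\end{alg}

After elimination of $p_n$, each step is one solve with the form $a(u,v)+\frac{\tau_n}{1+\eps\tau_n}(\Pi Bu,Bv)$ on $V_h$. Iterating to convergence gives the discrete solution, which may be locked. The stability of the penalty method and the convergence of the iteration are analysed in \cite{FNPS26}.

Partial answers to the question go back to Falk and King \cite{FK76}, who combined penalties of size $h^{-\sigma}$ with extrapolation. A fixed number of extrapolation steps gives an order that approaches the optimal one as that number grows, but stays below it (cf.\ Remark \ref{fixed}). A single mesh-dependent penalty, as in \cite{MMDL24}, also gives a reduced order. The Uzawa methods of \cite{DDU02,BMN02,BM12} avoid the discrete inf-sup condition by enlarging the spaces during the iteration. The cascadic method of \cite{Bac14} stops on each level when the constraint residual reaches the discretization error, and it assumes stable pairs. To our knowledge it has remained open whether the loss of order on a given unstable space can be removed.

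We show that it can. The discrete problem is treated as an ill-posed equation in which the discretization error is the noise. The main observation is that a regular pressure has only a noise-sized component in the small eigenvalues of the discrete Schur complement, however many of these there are. We study two choices of step sizes:
\begin{enumerate}[i)]
\item \emph{Real steps.} With positive steps and Morozov's discrepancy principle, elements of degree $k$ give the velocity error $O(h^k\sqrt{\log(1/h)})$ and the pressure error $O(h^k\log(1/h))$. For linear elements on a uniform mesh, no real steps $\tau_n>-1$ do better. This lower bound includes Richardson extrapolation.
\item \emph{Steps on a circle.} With $N=O(\log(1/h))$ steps $\tau_j=\rho e^{i\pi(2j-1)/N}$ and a radius $\rho$ that depends only on the domain and on $k$, we obtain
\begin{equation*}
 \norm{u-u_N}_{H^1}+\norm{p-p_N}_{L^2}+h^{-1}\norm{u-u_N}_{L^2}=O(h^k)
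\end{equation*}
uniformly as $\eps\to0$. This holds on periodic cells and smooth domains, and on graded meshes of polygons and polyhedra.
\end{enumerate}

Section \ref{defs} fixes the notation and defines the noise level. Section \ref{summary} recalls the filter form of the ALM and proves the spectral estimate on which everything rests. Real steps are treated in Section \ref{real} and steps on a circle in Section \ref{circle}. Section \ref{stokes} applies the results to Stokes flow and elasticity.

\section{Basic definitions and notation}\label{defs}

\subsection{Basic assumptions}
The spaces $V$ and $Q$ are real, and both norms are written $\norm{\cdot}$. For complex step sizes we pass to the complexifications. The load is identified with its Riesz representative $f\in V$, and $B^*:Q\to V$ is the Hilbert space adjoint. We only ask that the \emph{continuous} problem be well posed.

\begin{ass}\label{infsup}
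One has $\norm B\le1$, and there is $\beta>0$ with $\norm{B^*q}\ge\beta\norm q$ for all $q\in Q$.
\end{ass}

The Schur complement $S=BB^*$ then satisfies $\beta^2\le S\le1$, and \eqref{problem} is equivalent to $(S+\eps)p=Bf$, $u=f-B^*p$.

The closed subspaces $V_h\subset V$ and $Q_h\subset Q$ are arbitrary. With the orthogonal projections $P$ and $\Pi$ onto them, put
\begin{equation*}
 B_h=\Pi BP,\qquad S_h=B_hB_h^*,\qquad T_h=S_h+\eps .
\end{equation*}
The operators $S_h$ and $T_h$ act on all of $Q$ and leave $Q_h$ invariant. Step sizes are nonzero numbers with $1+\tau_nx\ne0$ for $x\in[\eps,1+\eps]$.

\subsection{Spectral splitting}
Throughout we fix a number $\theta\in(0,\beta^2)$ and denote by $E$ the spectral projection of $S_h$ for the interval $[0,\theta]$. This interval contains no spectrum of $S$, but it may contain many eigenvalues of $S_h$. Since $S_h$ vanishes on $Q_h^\perp$, the range of $I-E$ lies in $Q_h$. On that range $T_h\ge\theta$.

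\subsection{Noise level and regularity}
For $q\in Q$ define
\begin{equation*}
 q_j=S^{-j}q,\qquad w_j=B^*q_j .
\end{equation*}
Thus $Bw_{j+1}=q_j$. In the model case, $(w_{j+1},-q_{j+1})$ solves the Stokes system with zero load and divergence $-q_j$. We set
\begin{equation}\label{Lambda}
 \Lambda_h(q)=\sum_{j=0}^\infty\theta^j\Bigl(\dist(q_j,Q_h)+\dist(w_{j+1},V_h)+\dist(q_{j+1},Q_h)\Bigr).
\end{equation}
The $j$-th term is at most $3\beta^{-2}(\theta/\beta^2)^j\norm q$, so the series converges. The \emph{noise level} of the solution $(u,p)$ is
\begin{equation}\label{noise}
 \delta_h=\dist(u,V_h)+\Lambda_h(p).
\end{equation}
It consists of best approximation errors only. Rates for it follow from a shift theorem.

\begin{ass}\label{reg}
There are Banach spaces $Y\subset V$ and $Z\subset Q$, continuously embedded, and numbers $M\ge\beta^{-2}$ and $\eta_h$ such that for all $w\in Y$ and $q\in Z$
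\begin{enumerate}[i)]
\item $\norm{B^*S^{-1}q}_Y+\norm{S^{-1}q}_Z\le M\norm q_Z$,
\item $\dist(w,V_h)\le\eta_h\norm w_Y$ and $\dist(q,Q_h)\le\eta_h\norm q_Z$.
\end{enumerate}
\end{ass}

\begin{lemma}\label{noiserate}
Let Assumption \ref{reg} hold, let $\theta=1/(2M)$ and $0\le\eps\le\theta$. If the solution $(u^0,p^0)$ of \eqref{problem} for $\eps=0$ lies in $Y\times Z$, then
\begin{equation*}
 \delta_h\le(4M+5)\,\eta_h\bigl(\norm{u^0}_Y+\norm{p^0}_Z\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
From $(S+\eps)p=Sp^0$ we get $p=\sum_{j\ge0}(-\eps S^{-1})^jp^0$, and so $\norm p_Z\le2\norm{p^0}_Z$. Next, $u=u^0+\eps B^*S^{-1}p$ gives $\norm u_Y\le\norm{u^0}_Y+\norm{p^0}_Z$. For $q=p$, the bracket in \eqref{Lambda} is at most $\eta_h(M^j+M^{j+1})\norm p_Z$. Hence $\Lambda_h(p)\le2(M+1)\eta_h\norm p_Z$, and the claim follows.
\end{proof}

\section{Known representations and a spectral estimate}\label{summary}

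On the dual side the ALM is the proximal point method \cite{Roc76}. For the quadratic problem at hand this is nonstationary iterated Tikhonov regularization \cite{HG98}, which is described by the functions
\begin{equation}\label{filter}
 r_n(x)=\prod_{j=1}^n\frac1{1+\tau_jx},\qquad \varphi_n(x)=\frac{1-r_n(x)}x=\sum_{j=1}^n\tau_jr_j(x).
\end{equation}
We recall the resulting formulas with their short proof.

\begin{lemma}\label{rep}
The iterates of Algorithm \ref{alm} are
\begin{equation*}
 p_n=\varphi_n(T_h)B_hf,\qquad u_n=Pf-B_h^*p_n,\qquad y_n=r_n(T_h)B_hf .
\end{equation*}
If the steps are distinct, then
\begin{equation}\label{richardson}
 (u_n,p_n)=\sum_{j=1}^nc_j\,(u^{(j)},p^{(j)}),\qquad c_j=\prod_{l\ne j}\frac{\tau_j}{\tau_j-\tau_l},
\end{equation}
where $(u^{(j)},p^{(j)})$ is the Galerkin solution in $V_h\times Q_h$ of \eqref{problem} with $\eps$ replaced by $\eps+1/\tau_j$.
\end{lemma}

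\begin{proof}
Equation \eqref{alm1} says $u_n=Pf-B_h^*p_n$, so $y_n=B_hf-T_hp_n$. With $y_0=B_hf$, equation \eqref{alm2} gives $(I+\tau_nT_h)y_n=y_{n-1}$. This proves the formula for $y_n$, and $p_n=\sum_{j\le n}\tau_jy_j$ proves the one for $p_n$.

For distinct steps, partial fractions give $r_n(x)=\sum_jc_j/(1+\tau_jx)$, and $x=0$ shows $\sum_jc_j=1$. Therefore $\varphi_n(x)=\sum_jc_j/(x+1/\tau_j)$. Since $p^{(j)}=(T_h+1/\tau_j)^{-1}B_hf$, we obtain \eqref{richardson}.
\end{proof}

The $c_j$ are the weights of polynomial extrapolation in $1/\tau$ to zero. So Richardson extrapolation of penalty solutions is a case of Algorithm \ref{alm}.

The next lemma takes the place of the discrete inf-sup condition.

\begin{lemma}\label{leak}
For every $q\in Q$ one has $\norm{Eq}\le\Lambda_h(q)$.
\end{lemma}

\begin{proof}
Using $q_j=Bw_{j+1}$, $w_{j+1}=B^*q_{j+1}$ and $S_h=B_hB^*\Pi$, we find
\begin{equation*}
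 q_j-S_hq_{j+1}=(I-\Pi)q_j+\Pi B(I-P)w_{j+1}+B_hB^*(I-\Pi)q_{j+1}.
\end{equation*}
The norm of the right hand side is bounded by the $j$-th bracket in \eqref{Lambda}, which we call $d_j$. Since $\norm{ES_hz}\le\theta\norm{Ez}$ for all $z\in Q$, it follows that
\begin{equation*}
 \norm{Eq_j}\le d_j+\theta\norm{Eq_{j+1}} .
\end{equation*}
Iteration gives $\norm{Eq}\le\sum_{j<m}\theta^jd_j+\theta^m\norm{q_m}$. The last term is at most $(\theta/\beta^2)^m\norm q$ and tends to zero.
\end{proof}

Consequently, the discrete data agree up to noise with data for which the discrete problem is well conditioned. This gives one error estimate for both of our step size rules.

\begin{proposition}\label{split}
Suppose that on $[0,\infty)$ the function $r_n$ is real and nonincreasing, with $0\le r_n\le1$ and $\varphi_n\le t$. Then
\begin{equation}\label{errors}
 \norm{u-u_n}\le(1+2\sqrt t)\,\delta_h+b_n,\qquad \norm{p-p_n}\le(1+2t)\,\delta_h+b_n,
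\end{equation}
where
\begin{equation}\label{bias}
 b_n=\min\Bigl\{r_n(\theta)\norm p,\ \frac{\norm{y_n}+2\delta_h}\theta\Bigr\}.
\end{equation}
Moreover, the residual satisfies
\begin{equation}\label{resid}
 \norm{Ey_n}\le2\delta_h,\qquad\norm{(I-E)y_n}\le r_n(\theta)\norm f .
\end{equation}
\end{proposition}

\begin{proof}
Put $p^\sharp=(I-E)p\in Q_h$. We have $B_hu=\eps\Pi p-\Pi B(I-P)u$ and $B_hB^*p^\sharp=S_hp^\sharp$. Inserting $f=u+B^*p$ therefore gives
\begin{equation}\label{data}
 B_hf=T_hp^\sharp+\zeta,\qquad\zeta:=(B_hB^*+\eps\Pi)Ep-\Pi B(I-P)u\in Q_h .
\end{equation}
By Lemma \ref{leak}, $\dist(u,V_h)+\norm{Ep}\le\delta_h$, and hence $\norm\zeta\le2\delta_h$.

Let $z=r_n(T_h)p^\sharp-\varphi_n(T_h)\zeta\in Q_h$. Lemma \ref{rep} and \eqref{data} yield
\begin{equation*}
 p-p_n=Ep+z,\qquad u-u_n=(I-P)u-PB^*Ep-B_h^*z .
\end{equation*}
We have $\norm{\varphi_n(T_h)\zeta}\le2t\delta_h$. Since $0\le x\varphi_n(x)\le1$, also $x\varphi_n(x)^2\le t$. Together with $S_h\le T_h$ this gives $\norm{B_h^*\varphi_n(T_h)\zeta}\le2\sqrt t\,\delta_h$. So \eqref{errors} holds with $\norm{r_n(T_h)p^\sharp}$ in place of $b_n$.

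On the range of $I-E$ we have $T_h\ge\theta$. Thus $\norm{r_n(T_h)p^\sharp}\le r_n(\theta)\norm p$ and
\begin{equation*}
 \theta\norm{r_n(T_h)p^\sharp}\le\norm{T_hr_n(T_h)p^\sharp}=\norm{y_n-r_n(T_h)\zeta}\le\norm{y_n}+2\delta_h .
\end{equation*}
This proves \eqref{errors}. Finally, \eqref{resid} follows from $Ey_n=r_n(T_h)E\zeta$ and $(I-E)y_n=r_n(T_h)(I-E)B_hf$.
\end{proof}

\section{Real steps and Morozov's discrepancy principle}\label{real}

In this section the step sizes are real. We first bound the error at the index chosen by the discrepancy principle. We then show that no other real steps and no other stopping rule improve the bound.

\subsection{Convergence rates}
Let $0<\tau_n\le\bar\tau$ and suppose that $t_n=\tau_1+\dots+\tau_n\to\infty$. Given $\kappa>2$ and a positive number $\delta\ge\delta_h$, define
\begin{equation}\label{morozov}
 n_*=\min\{n\ge1:\ \norm{y_n}\le\kappa\delta\}.
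\end{equation}
As in the analysis of the ALM with noisy data in \cite[Sec.~4]{FLR11}, we bound $t_{n_*}$ through the residual of the preceding iterate.

\begin{theorem}\label{realrate}
The index $n_*$ is finite, and
\begin{equation*}
 t_{n_*}\le t_*:=\bar\tau+(\bar\tau+\theta^{-1})\log_+\frac{\norm f}{(\kappa-2)\delta}.
\end{equation*}
With $c=1+(\kappa+2)/\theta$ one has
\begin{equation*}
 \norm{u-u_{n_*}}\le(c+2\sqrt{t_*})\,\delta,\qquad\norm{p-p_{n_*}}\le(c+2t_*)\,\delta .
\end{equation*}
\end{theorem}

\begin{proof}
By \eqref{filter}, Proposition \ref{split} applies with $t=t_n$. The inequality $\log(1+x)\ge x/(1+x)$ gives $r_n(\theta)\le\exp(-t_n/(\bar\tau+\theta^{-1}))$. For $1\le n<n_*$ it follows from \eqref{resid} that
\begin{equation*}
 (\kappa-2)\delta<\norm f\exp\bigl(-t_n/(\bar\tau+\theta^{-1})\bigr).
\end{equation*}
Hence $n_*<\infty$ and $t_{n_*}\le t_*$. By \eqref{bias} and \eqref{morozov}, $b_{n_*}\le(\kappa+2)\delta/\theta$. Now apply \eqref{errors}.
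\end{proof}

\begin{remark}\label{fixed}
If $\delta$ is of order $h^k$, the two errors are $O(h^k\sqrt{\log(1/h)})$ and $O(h^k\log(1/h))$. For comparison, take a fixed number $n$ of steps of size comparable to $h^{-\sigma}$. Proposition \ref{split} then gives the velocity error $O(h^{k-\sigma/2}+h^{n\sigma})$, whose best order is $2nk/(2n+1)$.
\end{remark}

\subsection{Sharpness}
Consider the Stokes system on the torus $(\R/\mathbb Z)^2$ with load $F\in L^2$. Here $V$ and $Q$ are the mean-free parts of $(H^1)^2$ and $L^2$, $a(u,v)=\int\nabla u:\nabla v$, $B=-\dv$ and $\eps=0$. Divide the torus into squares of side $h$ and cut each along the diagonal with direction $(1,-1)$. Let $V_h$ consist of the continuous piecewise linear fields in $V$, and let $Q_h=Q$.

In this setting $\delta_h\le Ch\norm F_{L^2}$, as shown in Section \ref{stokes}. The form $a(u,v)+\tau(Bu,Bv)$ is coercive on $V$ exactly when $\tau>-1$.

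\begin{theorem}\label{sharp}
There is $c>0$ with the following property. For every sufficiently small $h$ there is a load with $\norm F_{L^2}=\sqrt2$ such that, for all $n$ and all real steps $\tau_1,\dots,\tau_n>-1$,
\begin{equation*}
 \norm{u-u_n}\ge c\,h\sqrt{\log(1/h)},\qquad\norm{p-p_n}\ge c\,h\log(1/h).
\end{equation*}
\end{theorem}

\begin{proof}
We first compute some eigenvalues of $B_h^*B_h$. Let $0<\abs m<1/(2h)$ be an integer, let $\psi_m$ be the nodal interpolant of $e^{2\pi im(x_1-x_2)}$, and put $z=e^{2\pi imh}$ and $D=(z-1)/h$. For $v=\xi\psi_m$ with $\xi\in\mathbb C^2$, the divergence on the two triangles of a square equals, up to a unimodular factor, $D(\xi_1-\bar z\xi_2)$ and $D(\bar z\xi_1-\xi_2)$. Therefore
\begin{equation*}
 \norm v^2=2\abs D^2\abs\xi^2,\qquad
 \norm{Bv}^2=\abs D^2\bigl(\abs\xi^2-2\cos(2\pi mh)\operatorname{Re}\xi_1\bar\xi_2\bigr).
\end{equation*}
Both forms are invariant under grid translations. The fields $\xi\psi_m$ are exactly the elements of $V_h$ on which these translations act by the character of $\psi_m$, so they form an invariant subspace of $B_h^*B_h$. It follows that $(1,1)\psi_m$ and $(1,-1)\psi_m$ are eigenvectors, with eigenvalues $\sin^2(\pi mh)$ and $\cos^2(\pi mh)$. The projection $P$ commutes with grid translations and acts componentwise. It therefore maps $\xi e^{2\pi im(x_1-x_2)}$ to a multiple of $\xi\psi_m$.

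Now put $L=\log(1/h)$ and $m=\lfloor1/(h\sqrt L)\rfloor$, and choose $F=F_1+F_2$ with
\begin{equation*}
 F_1=(1,-1)\cos2\pi(x_1-x_2),\qquad F_2=(1,1)\cos2\pi m(x_1-x_2).
\end{equation*}
The exact solution is $u=F_2/(8\pi^2m^2)$ and $p=\sin(2\pi(x_1-x_2))/(2\pi)$. The Riesz representative of the load is $f=f_1+u$ with $f_1=F_1/(8\pi^2)$. Since $mh\to0$, the interpolation error estimate gives, for small $h$,
\begin{equation}\label{sizes}
 \norm{Pf_1}\ge\tfrac12\norm{f_1}=c_0,\qquad\norm{Pu}\ge\tfrac12\norm u=c_0/m\ge c_0h\sqrt L,
\end{equation}
where $c_0=1/(4\sqrt2\,\pi)$. The fields $Pf_1$ and $Pu$ are eigenvectors of $B_h^*B_h$ with eigenvalues $s_*=\cos^2(\pi h)$ and $s=\sin^2(\pi mh)$. For small $h$ we have $1/L\le s\le\pi^2/L<s_*$. Lemma \ref{rep} gives
\begin{equation}\label{explicit}
 Pu-u_n=(1-r_n(s))Pu-r_n(s_*)Pf_1,\qquad p_n=\varphi_n(s_*)BPf_1+\varphi_n(s)BPu .
\end{equation}
The two terms in the first formula are orthogonal. Also, $BPu$ is orthogonal to $p$ and to $BPf_1$, because it belongs to other characters.

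Suppose first that $r_n(s_*)\ge\sqrt h$. Then $\norm{u-u_n}\ge\norm{Pu-u_n}\ge c_0\sqrt h$. Since $u_n-Pu=PB^*(p-p_n)$, also $\norm{p-p_n}\ge c_0\sqrt h$. Both claims follow.

Suppose now that $r_n(s_*)<\sqrt h$. For real steps $\tau_j>-1$, the function $\log r_n(x)=-\sum_j\log(1+\tau_jx)$ is convex on $[0,1]$ and vanishes at zero. Hence
\begin{equation*}
 r_n(s)\le r_n(s_*)^{s/s_*}\le e^{-Ls/2}\le e^{-1/2}.
\end{equation*}
By \eqref{sizes} and \eqref{explicit},
\begin{equation*}
 \norm{u-u_n}\ge(1-e^{-1/2})c_0h\sqrt L,\qquad
 \norm{p-p_n}\ge\frac{1-r_n(s)}{\sqrt s}\norm{Pu}\ge\frac{1-e^{-1/2}}\pi c_0hL .\qedhere
\end{equation*}
\end{proof}

\section{Steps on a circle}\label{circle}

The obstruction in Theorem \ref{sharp} is the convexity of $\log r_n$. A residual function that is small on $[\theta,1]$ is then forced to be steep at zero. Complex steps are free of this constraint. For an even number $N\ge2$ and a radius $\rho>0$, let
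\begin{equation}\label{steps}
 \tau_j=\rho\,e^{i\pi(2j-1)/N},\qquad j=1,\dots,N .
\end{equation}
None of these numbers is real, so they are admissible. They are the roots of $\tau^N+\rho^N$. Consequently
\begin{equation}\label{butter}
 r_N(x)=\frac1{1+(\rho x)^N},
\end{equation}
and the weights in \eqref{richardson} are $c_j=\tau_j^{N-1}/(N\tau_j^{N-1})=1/N$. Thus $(u_N,p_N)$ is real, and
\begin{equation}\label{mean}
 (u_N,p_N)=\frac1N\sum_{j=1}^N(u^{(j)},p^{(j)}).
\end{equation}
The solutions in \eqref{mean} can be computed independently, and they come in conjugate pairs. So $N/2$ complex solves suffice.

The function \eqref{butter} is the Butterworth filter. Its relation to the trapezoidal rule for resolvent integrals is well known from eigenvalue computations \cite{AKT14}. The idea of treating the Lam\'e parameter as a complex variable belongs to the theory of the Cosserat spectrum \cite{Mik73}.

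\subsection{Convergence rates}

\begin{theorem}\label{main}
Let the steps be given by \eqref{steps} with $\rho\ge2/\theta$. For all closed subspaces $V_h$ and $Q_h$ and all $\eps\in[0,1]$,
\begin{equation*}
 \norm{u-u_N}\le(1+2\sqrt\rho)\,\delta_h+2^{-N}\norm p,\qquad
 \norm{p-p_N}\le(1+2\rho)\,\delta_h+2^{-N}\norm p .
\end{equation*}
In particular, if $P\to I$ and $\Pi\to I$ strongly and $N\to\infty$, then $(u_N,p_N)\to(u,p)$ for every $f\in V$.
\end{theorem}

\begin{proof}
By \eqref{butter}, $r_N$ is nonincreasing on $[0,\infty)$ with values in $[0,1]$, and
\begin{equation*}
 \varphi_N(x)=\rho\,\frac{(\rho x)^{N-1}}{1+(\rho x)^N}\le\rho .
\end{equation*}
So Proposition \ref{split} applies with $t=\rho$, independently of $N$. Moreover $r_N(\theta)\le2^{-N}$. This proves the estimates. Under the last hypothesis, $\delta_h\to0$ by dominated convergence in \eqref{Lambda}.
\end{proof}

The radius can also be found by the discrepancy principle.

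\begin{corollary}\label{radius}
Let $\kappa>2$ and $\delta\ge\delta_h$ with $\delta>0$, and let $N$ be even with $2^{-N}\norm f\le(\kappa-2)\delta$. Choose the first $\rho\in\{1,2,4,\ldots\}$ for which $\norm{y_N}\le\kappa\delta$. Then $\rho<4/\theta$, and with $c=1+(\kappa+2)/\theta$,
\begin{equation*}
 \norm{u-u_N}\le(c+4\theta^{-1/2})\,\delta,\qquad\norm{p-p_N}\le(c+8\theta^{-1})\,\delta .
\end{equation*}
\end{corollary}

\begin{proof}
By \eqref{resid}, every $\rho\ge2/\theta$ passes the test, so $\rho<4/\theta$. Apply Proposition \ref{split} with $t=\rho$ and use the second term in \eqref{bias}.
\end{proof}

\subsection{Linear functionals}
The usual duality argument remains valid, because Lemma \ref{leak} applies to the dual pressure as well.

\begin{proposition}\label{duality}
Let $\rho\ge2/\theta$ and $\ell\in V$. Let $(\psi,\pi)$ solve \eqref{problem} with $\ell$ in place of $f$, and put $\delta_h^*=\dist(\psi,V_h)+\Lambda_h(\pi)$. Then
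\begin{equation*}
 \abs{a(\ell,u-u_N)}\le\delta_h^*\bigl(\norm{u-u_N}+\norm{p-p_N}+2\delta_h\bigr)+2^{-N}\norm\pi\norm f .
\end{equation*}
\end{proposition}

\begin{proof}
Write $e=u-u_N$ and $e'=p-p_N$. Then $a(e,P\psi)+(e',BP\psi)=0$ and $\Pi(Be-\eps e')=-y_N$. Using $\ell=\psi+B^*\pi$ and $B\psi=\eps\pi$, we obtain
\begin{equation*}
 a(\ell,e)=a(\psi-P\psi,e)+(B(\psi-P\psi),e')+((I-\Pi)\pi,Be-\eps e')-(\pi,y_N).
\end{equation*}
The first three terms together are at most $\delta_h^*(\norm e+\norm{e'})$ in modulus. By Lemma \ref{leak} and \eqref{resid},
\begin{equation*}
 \abs{(\pi,y_N)}\le\norm{E\pi}\norm{Ey_N}+\norm\pi\norm{(I-E)y_N}\le2\delta_h^*\delta_h+2^{-N}\norm\pi\norm f .\qedhere
\end{equation*}
\end{proof}

\section{Stokes flow and nearly incompressible elasticity}\label{stokes}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, and let
\begin{equation*}
 V=H_0^1(\Omega)^d,\quad Q=L_0^2(\Omega),\quad a(u,v)=\int_\Omega\nabla u:\nabla v,\quad B=-\dv,\quad a(f,v)=\int_\Omega F\cdot v .
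\end{equation*}
We also allow $\Omega$ to be the torus, with mean-free functions. Assumption \ref{infsup} is classical in these cases \cite{BBF13}.

Fix a degree $k\ge1$. For $l\in\{1,k\}$ we need spaces $Y^l$ and $Z^l$ with two properties. First, the solution $(w,\pi)\in V\times Q$ of $-\Delta w+\nabla\pi=F$, $-\dv w=g$ should satisfy
\begin{equation}\label{shift}
 \norm w_{Y^l}+\norm\pi_{Z^l}\le C\bigl(\norm F_{H^{l-1}}+\norm g_{Z^l}\bigr).
\end{equation}
Second, we need
\begin{equation}\label{approx}
 \dist(w,V_h)\le Ch^l\norm w_{Y^l},\qquad\dist(q,Q_h)\le Ch^l\norm q_{Z^l}.
\end{equation}
With $F=0$, these two estimates give Assumption \ref{reg} with $\eta_h=Ch^l$.

\subsection{Periodic cells and smooth domains}\label{smooth}
Take $Y^l=V\cap H^{l+1}$ and $Z^l=Q\cap H^l$. On the torus, \eqref{shift} follows by Fourier series. On a domain of class $C^{k+1}$ it is Cattabriga's regularity theorem \cite{Cat61,AG91}.

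We admit all spaces that satisfy \eqref{approx}. On the torus these include Lagrange elements of degree $k$ on any shape-regular simplicial meshes of size $h$. The pressure space may be $Q$ itself, or its discontinuous piecewise polynomials of degree $k-1$, or its continuous ones of degree $k$. For $k=1$, the bilinear--constant pair on shape-regular convex quadrilaterals is included as well. On smooth domains one may use curved Lagrange elements \cite{Ber89}.

\subsection{Polygons and polyhedra}\label{poly}
Let $\Omega$ be a Lipschitz polygon or polyhedron. Denote by $\omega(x)$ the distance from $x$ to the vertices if $d=2$, and to the edges if $d=3$. For $\gamma>0$, let $Y^l\subset V$ and $Z^l\subset Q$ be defined by the norms
\begin{equation*}
 \norm w_{Y^l}^2=\sum_{j=0}^{l+1}\norm{\omega^{j-1-\gamma}\nabla^jw}_{L^2}^2,\qquad
 \norm q_{Z^l}^2=\sum_{j=0}^{l}\norm{\omega^{j-\gamma}\nabla^jq}_{L^2}^2 .
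\end{equation*}
The following shift theorem and the mesh grading below are of the standard Kondratiev type, cf.\ \cite{BNZ05}. We include a proof for the Stokes system.

\begin{lemma}\label{weighted}
There is $\gamma_0\in(0,1/2)$, depending only on $\Omega$, such that \eqref{shift} holds for all $0<\gamma\le\gamma_0$ and all $l\ge1$.
\end{lemma}

\begin{proof}
On $X=V\times L^2(\Omega)$ put
\begin{equation*}
 \mathcal B((w,\pi),(v,z))=a(w,v)-(\pi,\dv v)-(\dv w,z).
\end{equation*}
By Assumption \ref{infsup}, every $(\tilde w,\tilde\pi)\in X$ satisfies
\begin{equation}\label{stab}
 \norm{(\tilde w,\tilde\pi)}_X\le C\sup_{\norm{(v,z)}_X\le1}\mathcal B((\tilde w,\tilde\pi),(v,z))+C\Bigl|\int_\Omega\tilde\pi\Bigr| .
\end{equation}
For $\nu>0$ let $\chi=(\omega+\nu)^{-\gamma}$, so that $\abs{\nabla\chi}\le\gamma\chi/\omega$. The solution $(w,\pi)$ satisfies
\begin{multline*}
 \mathcal B((\chi w,\chi\pi),(v,z))=(F,\chi v)+(g,\chi z)\\
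 +(w\otimes\nabla\chi,\nabla v)-(\nabla w,v\otimes\nabla\chi)+(\pi,v\cdot\nabla\chi)-(w\cdot\nabla\chi,z).
\end{multline*}
Hardy's inequality gives $\norm{v/\omega}_{L^2}\le C\norm{\nabla v}_{L^2}$ on $V$. Applying it to $v$ and to $\chi w$, we bound the last four terms by $C\gamma\norm{(\chi w,\chi\pi)}_X\norm{(v,z)}_X$. Here $C$ is independent of $\nu$ and of $\gamma<1/2$. For small $\gamma$ these terms can be absorbed in \eqref{stab}. Also $\abs{\int\chi\pi}\le\norm{\omega^{-\gamma}}_{L^2}\norm\pi_{L^2}\le C(\norm F_{L^2}+\norm g_{L^2})$. Letting $\nu\to0$ and using Hardy's inequality again, we obtain
\begin{equation}\label{low}
 \norm{\omega^{-1-\gamma}w}_{L^2}+\norm{\omega^{-\gamma}\nabla w}_{L^2}+\norm{\omega^{-\gamma}\pi}_{L^2}
 \le C\bigl(\norm F_{L^2}+\norm{\omega^{-\gamma}g}_{L^2}\bigr).
\end{equation}

Cover $\Omega$ by balls $U$ whose radius $R$ is comparable to $\omega$ on the doubled ball $2U$. Choose them so that the doubled balls have bounded overlap, and each either lies in $\Omega$ or meets $\Omega$ in a half-ball. Cattabriga's theorem, localized by cut-off functions and rescaled, gives
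\begin{multline*}
 \sum_{j\le l+1}R^{j-1}\norm{\nabla^jw}_U+\sum_{j\le l}R^j\norm{\nabla^j\pi}_U\\
 \le C\Bigl(\sum_{j\le l-1}R^{j+1}\norm{\nabla^jF}_{2U}+\sum_{j\le l}R^j\norm{\nabla^jg}_{2U}
 +R^{-1}\norm w_{2U}+\norm{\nabla w}_{2U}+\norm\pi_{2U}\Bigr),
\end{multline*}
where the norms are $L^2$ norms over the intersections with $\Omega$. Multiply by $R^{-\gamma}$, square, sum over the balls and use \eqref{low}.
\end{proof}

Fix $\gamma\in(0,\gamma_0]$. We admit all shape-regular simplicial meshes whose elements $K$ have diameters
\begin{equation}\label{grading}
 h_K\le h\,\omega_K^{1-\gamma/k},\qquad\omega_K=\max_K\omega .
\end{equation}
For $d=2$ such meshes exist with $O(h^{-2})$ elements. Let $V_h$ be the Lagrange space of degree $k$, and let $Q_h$ be any of the three pressure spaces named in Section \ref{smooth}.

To verify \eqref{approx}, note that \eqref{grading} implies $h_K\le Ch\,\omega_K^{1-\gamma/l}$ for $l\in\{1,k\}$. Use the Scott--Zhang operator \cite{SZ90}, and let $K^*$ be the patch of $K$. If $\omega_K\ge C_1h_K$ with $C_1$ large, then $\omega$ is comparable to $\omega_K$ on $K^*$. The $H^1$ error on $K$ is then at most
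\begin{equation*}
 Ch_K^l\norm{\nabla^{l+1}w}_{K^*}\le Ch^l\norm{\omega^{l-\gamma}\nabla^{l+1}w}_{K^*}.
\end{equation*}
Otherwise $\omega\le Ch_K$ on $K^*$ and $h_K^\gamma\le Ch^l$. The error is then at most $C\norm{\nabla w}_{K^*}\le Ch^l\norm{\omega^{-\gamma}\nabla w}_{K^*}$. Summation gives the first estimate in \eqref{approx}. The second follows in the same way, with the elementwise projection or the Cl\'ement operator.

\subsection{Optimal order}

\begin{theorem}\label{fem}
Consider the setting of Section \ref{smooth} or of Section \ref{poly}. There are $\rho_0,\eps_0>0$, depending only on $\Omega$, $k$ and, where present, $\gamma$, such that the following holds. Let $\rho\ge\rho_0$, $0\le\eps\le\eps_0$ and $h\le1/2$, and let $N\ge(k+1)\log_2(1/h)$ be even. Then the ALM with the steps \eqref{steps} satisfies
\begin{equation*}
 \norm{u-u_N}_{H^1}+\norm{p-p_N}_{L^2}+h^{-1}\norm{u-u_N}_{L^2}\le Ch^k\norm F_{H^{k-1}} .
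\end{equation*}
The constant $C$ depends only on $\Omega$, $\rho$ and the constants in \eqref{shift} and \eqref{approx}. It is independent of $h$, $\eps$, $N$ and the discrete inf-sup constant.
\end{theorem}

\begin{proof}
By \eqref{shift} and \eqref{approx}, Assumption \ref{reg} holds for $l=1$ and $l=k$ with a common constant $M$. Put $\theta=\eps_0=1/(2M)$ and $\rho_0=4M$. Lemma \ref{noiserate} with $l=k$ gives $\delta_h\le Ch^k\norm F_{H^{k-1}}$. Since $2^{-N}\le h^{k+1}$, Theorem \ref{main} bounds the first two terms.

For the third, let $\ell\in V$ represent the load $u-u_N$, so that $a(\ell,u-u_N)=\norm{u-u_N}_{L^2}^2$. Lemma \ref{noiserate} with $l=1$ gives $\delta_h^*\le Ch\norm{u-u_N}_{L^2}$, and also $\norm\pi\le C\norm{u-u_N}_{L^2}$. Proposition \ref{duality} completes the proof.
\end{proof}

\begin{remark}
For $Q_h=Q$, the field $u^{(j)}\in V_h$ in \eqref{mean} solves
\begin{equation*}
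 \int_\Omega\nabla u^{(j)}:\nabla v+\frac1{\eps+1/\tau_j}\int_\Omega\dv u^{(j)}\dv v=\int_\Omega F\cdot v
 \qquad\text{for all real }v\in V_h .
\end{equation*}
So the mean of standard displacement solutions over a circle of compressibilities centred at $\eps$ is free of locking, even for linear elements. For $\eps>\eps_0$ no averaging is needed, since C\'ea's lemma applies with a constant depending only on $\eps_0$.
\end{remark}

\section{Conclusion}

We showed that the unmodified conforming discretization of \eqref{problem} yields the optimal order without any discrete inf-sup condition. The continuous inf-sup condition, the shift theorem and the approximation properties of the spaces suffice. The underlying fact is Lemma \ref{leak}: the unstable discrete modes carry no more of a regular pressure than the discretization error does.

With real step sizes, the ALM stopped by Morozov's principle misses the optimal order by exactly $\sqrt{\log(1/h)}$ for the velocity and $\log(1/h)$ for the pressure in the worst case. With step sizes on a circle it attains the optimal order, at the price of $O(\log(1/h))$ independent complex solves.

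The results have limits. The velocity $u_N$ is divergence-free only up to the discretization error, and its error bound involves the pressure. The noise level \eqref{noise} also contains the auxiliary Stokes solutions generated by $p$. On polygons and polyhedra we therefore need the grading \eqref{grading} even if the solution itself is smooth, and in three dimensions this grading may require more than $O(h^{-3})$ elements. We do not know whether an analogue of Theorem \ref{main} holds for nonsymmetric forms $a$.

\begin{thebibliography}{99}

\bibitem{AG91} C.~Amrouche and V.~Girault, \emph{On the existence and regularity of the solution of Stokes problem in arbitrary dimension}, Proc. Japan Acad. Ser. A, 67 (1991), pp.~171--175.

\bibitem{AKT14} A.~P. Austin, P.~Kravanja, and L.~N. Trefethen, \emph{Numerical algorithms based on analytic function values at roots of unity}, SIAM J. Numer. Anal., 52 (2014), pp.~1795--1821.

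\bibitem{BS92} I.~Babu\v{s}ka and M.~Suri, \emph{Locking effects in the finite element approximation of elasticity problems}, Numer. Math., 62 (1992), pp.~439--463.

\bibitem{Bac14} C.~Bacuta, \emph{Cascadic multilevel algorithms for symmetric saddle point systems}, arXiv:1305.2449, 2013.

\bibitem{BM12} C.~Bacuta and P.~Monk, \emph{Multilevel discretization of symmetric saddle point systems without the discrete LBB condition}, Appl. Numer. Math., 62 (2012), pp.~667--681.

\bibitem{BNZ05} C.~Bacuta, V.~Nistor, and L.~Zikatanov, \emph{Improving the rate of convergence of `high order finite elements' on polygons and domains with cusps}, Numer. Math., 100 (2005), pp.~165--184.

\bibitem{BMN02} E.~B\"ansch, P.~Morin, and R.~H. Nochetto, \emph{An adaptive Uzawa FEM for the Stokes problem: convergence without the inf-sup condition}, SIAM J. Numer. Anal., 40 (2002), pp.~1207--1229.

\bibitem{Ber89} C.~Bernardi, \emph{Optimal finite-element interpolation on curved domains}, SIAM J. Numer. Anal., 26 (1989), pp.~1212--1240.

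\bibitem{BBF13} D.~Boffi, F.~Brezzi, and M.~Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.

\bibitem{BrS08} S.~C. Brenner and L.~R. Scott, \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed., Springer, 2008.

\bibitem{Cat61} L.~Cattabriga, \emph{Su un problema al contorno relativo al sistema di equazioni di Stokes}, Rend. Sem. Mat. Univ. Padova, 31 (1961), pp.~308--340.

\bibitem{DDU02} S.~Dahlke, W.~Dahmen, and K.~Urban, \emph{Adaptive wavelet methods for saddle point problems: optimal convergence rates}, SIAM J. Numer. Anal., 40 (2002), pp.~1230--1262.

\bibitem{FK76} R.~S. Falk and J.~T. King, \emph{A penalty and extrapolation method for the stationary Stokes equations}, SIAM J. Numer. Anal., 13 (1976), pp.~814--829.

\bibitem{FMS24} P.~E. Farrell, L.~Mitchell, and L.~R. Scott, \emph{Two conjectures on the Stokes complex in three dimensions on Freudenthal meshes}, SIAM J. Sci. Comput., 46 (2024), pp.~A629--A644.

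\bibitem{FNPS26} P.~E. Farrell, M.~Neilan, C.~Parker, and L.~R. Scott, \emph{On the convergence of iterated penalty methods for structure-preserving discretizations of saddle point problems}, arXiv:2605.27069, 2026.

\bibitem{FG83} M.~Fortin and R.~Glowinski, \emph{Augmented Lagrangian Methods}, North-Holland, 1983.

\bibitem{FLR11} K.~Frick, D.~A. Lorenz, and E.~Resmerita, \emph{Morozov's principle for the augmented Lagrangian method applied to linear inverse problems}, Multiscale Model. Simul., 9 (2011), pp.~1528--1548.

\bibitem{GS19} J.~Guzm\'an and L.~R. Scott, \emph{The Scott--Vogelius finite elements revisited}, Math. Comp., 88 (2019), pp.~515--529.

\bibitem{HG98} M.~Hanke and C.~W. Groetsch, \emph{Nonstationary iterated Tikhonov regularization}, J. Optim. Theory Appl., 98 (1998), pp.~37--53.

\bibitem{Mik73} S.~G. Mikhlin, \emph{The spectrum of a family of operators in the theory of elasticity}, Russian Math. Surveys, 28 (1973), no.~3, pp.~45--88.

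\bibitem{MMDL24} K.~Mustapha, W.~McLean, J.~Dick, and Q.~T. Le~Gia, \emph{A simple modification to mitigate locking in conforming FEM for nearly incompressible elasticity}, preprint, 2024.

\bibitem{Roc76} R.~T. Rockafellar, \emph{Augmented Lagrangians and applications of the proximal point algorithm in convex programming}, Math. Oper. Res., 1 (1976), pp.~97--116.

\bibitem{SV85} L.~R. Scott and M.~Vogelius, \emph{Norm estimates for a maximal right inverse of the divergence operator in spaces of piecewise polynomials}, RAIRO Mod\'el. Math. Anal. Num\'er., 19 (1985), pp.~111--143.

\bibitem{SZ90} L.~R. Scott and S.~Zhang, \emph{Finite element interpolation of nonsmooth functions satisfying boundary conditions}, Math. Comp., 54 (1990), pp.~483--493.

\end{thebibliography}

\end{document}
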